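\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}

\title{An exact minimum degree condition for clique-factors\\ in graphs with low $K_\ell$-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_\ell(G)$ be the largest size of a $K_\ell$-free vertex set of $G$. For every $r\ge5$ we show that there is $\eps>0$ such that, for large $n\in r\N$, every $n$-vertex graph $G$ with $\alpha_{r-2}(G)\le\eps n$ and $\delta(G)\ge \frac n2+\alpha_{r-2}(G)$ has a $K_r$-factor. This is an exact form of a theorem of Chen, Han and Yang. More generally, $\delta(G)\ge\frac{t}{t+1}n+\alpha_\ell(G)$ suffices when $r=t\ell+2$ and $\ell\ge3$. We give constructions showing that the coefficient $1$ of $\alpha_\ell(G)$ is best possible, that some bound $\alpha_\ell(G)\le\eps n$ is needed, and that the statement is false for $\ell=2$.
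\end{abstract}

\section{Introduction}
A \emph{$K_r$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $K_r$, and it is a \emph{$K_r$-factor} if it covers $V(G)$. By the theorem of Hajnal and Szemer\'edi \cite{HS}, a graph on $n\in r\N$ vertices has a $K_r$-factor as soon as $\delta(G)\ge(1-\frac1r)n$. The graphs showing that this is tight have very large independent sets, so one may hope to lower the bound by forbidding such sets.

\subsection{Clique-factors in the Ramsey--Tur\'an setting}
The \emph{$K_\ell$-independence number} $\alpha_\ell(G)$ is the largest size of a vertex set inducing no $K_\ell$. For graphs with $\alpha_2(G)=o(n)$, the asymptotic minimum degree threshold for a $K_r$-factor was found by Balogh, Molla and Sharifzadeh \cite{BMS} for $r=3$ and by Knierim and Su \cite{KS} for $r\ge4$. Nenadov and Pehova \cite{NP} asked for the threshold when $\alpha_\ell(G)=o(n)$, and found it for $\ell=r-1$. Chang, Han, Kim, Wang and Yang \cite{CHKWY} settled the range $\ell\ge\frac34r$, and Chen, Han and Yang proved the following.

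\begin{theorem}[\cite{CHY}]\label{thm:CHY}
For $r\ge4$ and $\mu>0$ there is $\alpha>0$ such that, for large $n\in r\N$, every $n$-vertex graph $G$ with $\delta(G)\ge(\frac12+\mu)n$ and $\alpha_{r-2}(G)\le\alpha n$ has a $K_r$-factor.
\end{theorem}

Very recently Hou, Wang and Yin \cite{HWY} proved the analogous statement for all $r>\ell\ge2$, with $\frac12$ replaced by the optimal constant $\max\{1-\frac\ell r,\frac1{2-\rho_\ell(r-1)}\}$. Here $\rho_\ell(r-1)$ is the Ramsey--Tur\'an density of $K_{r-1}$. If $r=t\ell+2$, then $\rho_\ell(r-1)=1-\frac1t$ by \cite{EHSSS}, and the constant equals $\frac t{t+1}$. Theorem~\ref{thm:CHY} is the case $t=1$.

These results have an error term $\mu n$, and they do not determine how the required degree depends on $\alpha_\ell(G)$. For a single clique and $\ell=2$, this dependence was studied by Fox, Loh and Zhao \cite{FLZ} and determined, for small independence ratio, by L\"uders and Reiher \cite{LR}.

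\subsection{An exact condition}
Our main result replaces the error term by the $K_\ell$-independence number itself.

\begin{theorem}\label{thm:main}
Given $t\ge1$, $\ell\ge3$ and $r=t\ell+2$, there is $\eps>0$ such that the following holds for large $n\in r\N$. If $G$ is an $n$-vertex graph with $\alpha_\ell(G)\le\eps n$ and
\[
\delta(G)\ge\frac{t}{t+1}\,n+\alpha_\ell(G),
\]
then $G$ has a $K_r$-factor. In the case $t=1$, where $r\ge5$, the condition reads $\delta(G)\ge\frac n2+\alpha_{r-2}(G)$.
\end{theorem}

The coefficient of $\alpha_\ell(G)$ is optimal.

\begin{prop}\label{prop:sharp}
Given $t\ge1$, $\ell\ge3$ and $r=t\ell+2$, there is $C>0$ such that for every sufficiently small $\sigma>0$ and all large $n\in r\N$, some $n$-vertex graph $G$ with $\alpha_\ell(G)\le\sigma n$ and $\delta(G)\ge(\frac t{t+1}+\sigma-C\sigma^2)n$ has no $K_r$-factor.
\end{prop}

Thus, for $r\ge5$ and small $\mu$, Theorem~\ref{thm:CHY} holds with $\alpha=\mu$, and every admissible $\alpha$ is at most $\mu+O(\mu^2)$. The next two propositions show that neither $\ell\ge3$ nor the smallness of $\alpha_\ell(G)$ can be dropped from Theorem~\ref{thm:main}. In particular, $r=4$ is the only case of Theorem~\ref{thm:CHY} in which the exact form fails.

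\begin{prop}\label{prop:two}
For all $t\ge1$ and $\eps>0$ there are arbitrarily large $n\in(2t+2)\N$ and $n$-vertex graphs $G$ with $\alpha_2(G)\le\eps n$ and $\delta(G)=\frac t{t+1}n+\alpha_2(G)$ that have no $K_{2t+2}$-factor.
\end{prop}

\begin{prop}\label{prop:range}
Let $r>\ell\ge3$ and $0<\sigma<\frac1r$. For large $n\in r\N$ there is an $n$-vertex graph $G$ with $\alpha_\ell(G)\le(\sigma+o(1))n$ and $\delta(G)\ge(1-\frac\ell r+(\ell-1)\sigma-o(1))n$ that has no $K_r$-factor.
\end{prop}

For $r=t\ell+2$ we have
\begin{equation}\label{eq:gap}
\frac t{t+1}-\Big(1-\frac\ell r\Big)=\frac{\ell-2}{r(t+1)},
\end{equation}
so Theorem~\ref{thm:main} fails for every $\eps>\frac1{r(t+1)}$. We do not determine the best $\eps$, and we leave the following open.

\begin{question}
Let $r\ge5$ and $s=\alpha_{r-2}(G)$. For large $n\in r\N$, does $\delta(G)\ge\max\{\frac n2+s,\frac{2n}r+(r-3)s\}$ force a $K_r$-factor, whatever the value of $s$?
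\end{question}

\subsection{Proof strategy}
We separate two extremal cases from the non-extremal one. In the first, $G$ is close to a join of $t+1$ graphs of equal order. We partition each part into small cliques, and assemble copies of $K_r$ from one clique of each part. Cliques of order between $2$ and $\ell$ are easy to use, but a single vertex has to be paired with a $K_{\ell+1}$ from another part. Using the Gallai--Edmonds theorem, we show that the degree condition provides just enough such copies of $K_{\ell+1}$. In the second extremal case $t=1$ and $G$ is close to two disjoint cliques, and the task is to correct the orders of the two sides modulo $r$.

In the non-extremal case we use absorption, in the form given by Nenadov and Pehova \cite{NP}, and we follow the general scheme of \cite{CHKWY,CHY,HWY}. The almost perfect tiling comes from \cite{HWY}. As there is no linear surplus in the degree, we need a stability lemma for $K_{t\ell+1}$-free graphs to build the absorbers.

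\subsection{Basic notation and organization}
Every vertex counts as a \emph{non-neighbour} of itself. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. We write $a\ll b$ if $a$ is a positive constant that is sufficiently small in terms of $b$. Constants hidden in $O(\cdot)$ depend only on $r$ unless stated otherwise.

Section~\ref{sec:con} contains the constructions. In Section~\ref{sec:tools} we derive Theorem~\ref{thm:main} from three lemmas. Section~\ref{sec:part} studies partitions into cliques, Section~\ref{sec:ext} treats the extremal cases, and Section~\ref{sec:abs} treats the non-extremal case.

\section{Proofs of Propositions \ref{prop:sharp}, \ref{prop:two} and \ref{prop:range}}\label{sec:con}
In a $K_{\ell+1}$-free graph $H$ every neighbourhood is $K_\ell$-free, so $\Delta(H)\le\alpha_\ell(H)$. We need graphs whose minimum degree nearly attains this bound while $\alpha_{\ell-1}(H)$ is much smaller.

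\begin{lemma}\label{lem:H}
Let $\ell\ge3$. For every sufficiently small $\rho>0$ and all large $h$ there is a $K_{\ell+1}$-free graph $H$ on $h$ vertices with
\[
\delta(H)\ge(\rho-O(\rho^2))h,\qquad \alpha_\ell(H)\le(\rho+O(\rho^2))h,\qquad \alpha_{\ell-1}(H)=O(\rho^2)h,
\]
where the implied constants depend only on $\ell$.
\end{lemma}

\begin{proof}
Put $q=\lfloor 1/(32\rho)\rfloor$ and $N=\lceil q/\rho\rceil\ge32q^2$. We may assume $q\ge\max\{8,\ell\}$. The construction of Erd\H os and Tur\'an \cite{ET} gives a $q$-element Sidon set of integers $S\subseteq[8q^2,16q^2)$. In $\mathbb Z_N$ it is still a Sidon set, and it has no solution to $a+b=c$.

Define a graph $F$ on $[q]\times\mathbb Z_N$ by joining $(i,x)$ to $(j,y)$ whenever $i<j$ and $y-x\in S$. Call $i$ the \emph{colour} of $(i,x)$. Then $F$ is $q(q-1)$-regular and triangle-free, and no $4$-cycle uses only two colours. Call a monochromatic set \emph{admissible} if it has size $\ell-1$, or if it has size $\ell$ and no common neighbour.

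We claim that every monochromatic set $X$ with $|X|>q$ contains an admissible $\ell$-set. Identify its colour class with $\mathbb Z_N$, and call the translates of $S$ and of $-S$ \emph{lines}. By the Sidon property, two points lie on at most two lines, and two lines share at most two points. If the claim fails, then any three points of $X$ lie on a line. So for any two points of $X$, the lines through both cover $X$. Since $|X|>8$, some line $L$ contains five points of $X$. Since $|X|>q$, there is $z\in X\setminus L$. The lines through $z$ and a second fixed point of $X$ cover at most four points of $L$, a contradiction.

Replace each vertex of $F$ by a \emph{cluster} of $w$ or $w+1$ vertices, where $w=\lfloor h/(qN)\rfloor$, so that there are $h$ vertices in all. Put $\theta=1/(2qN)$. There is a hypergraph on these vertices with the following properties:
\begin{itemize}
\item each hyperedge is a transversal of the clusters of an admissible set;
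\item there are no Berge cycles of length $2$ or $3$;
\item any subsets of size at least $\theta w$, one in each cluster of an admissible set, have a transversal that is a hyperedge.
\end{itemize}
This follows from the usual deletion argument, as in \cite{EH}. Select each transversal of each admissible $j$-set independently with probability $w^{5/4-j}$. For fixed $\rho$ and $w\to\infty$, the expected number of short cycles is $O(w^{3/4})$. By Chernoff's bound, with high probability each of the $2^{O(w)}$ choices of subsets has $\Omega(w^{5/4})$ selected transversals. Now delete a hyperedge from each short cycle.

Let $H$ be the blow-up of $F$ together with a clique on every hyperedge. A monochromatic clique of $H$ with at least two vertices lies in a single hyperedge, so its vertices are in distinct clusters. By the properties of $F$, a clique of $H$ uses at most two colours, and does not have two vertices of each of two colours. Hence a $K_{\ell+1}$ would consist of a hyperedge of size $\ell$ and a common neighbour of another colour, which admissibility excludes.

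A $K_\ell$-free set has $\theta w$ or more vertices in at most $q$ clusters of each colour. For a $K_{\ell-1}$-free set the same holds with $\ell-2$ in place of $q$. Therefore
\[
\delta(H)\ge q(q-1)w,\qquad\alpha_\ell(H)\le(q^2+1)w,\qquad\alpha_{\ell-1}(H)\le\ell qw.
\]
The lemma follows, since $q^2w=(\rho+O(\rho^2))h$ and $1/q=O(\rho)$.
\end{proof}

The next construction refines the covering barrier of \cite{CHKWY}. In place of one vertex that lies in no $K_r$, it has many vertices that compete for too few partners.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\tau=\sigma-C_1\sigma^2$ for a large constant $C_1=C_1(r)$. Let $H_1,\dots,H_t$ be disjoint copies of the graph $H$ from Lemma~\ref{lem:H}, with $h=\lfloor n/(t+1)\rfloor$ and $\rho=(t+1)\tau$. Add an independent set $B$ of size $b=\lfloor\tau n\rfloor$, a clique $T$ of size $b-1$, and a clique $D$ on the remaining vertices. Make any two of $H_1,\dots,H_t,B,T,D$ complete to each other, except that there are no edges between $B$ and $D$. Then
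\[
\delta(G)\ge\min\{th+b-1,\ n-h+\delta(H),\ n-b-1\}\ge\Big(\frac t{t+1}+\tau-O(\sigma^2)\Big)n.
\]
A $K_r$ meeting $B$ has one vertex in $B$, none in $D$, and at most $t\ell=r-2$ in $\bigcup H_i$. So it meets $T$. As $|T|<|B|$, there is no $K_r$-factor.

A $K_\ell$-free set has fewer than $\ell$ vertices in $T\cup D$. If it meets at least two of $B,H_1,\dots,H_t$, then its intersection with each $H_i$ is $K_{\ell-1}$-free. Hence
\[
\alpha_\ell(G)\le\ell+\max\{\alpha_\ell(H),\ b+t\alpha_{\ell-1}(H)\}\le(\tau+O(\sigma^2))n.
\]
The implied constant does not depend on $C_1$, so this is at most $\sigma n$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Brandt \cite{Br} (see also \cite[Section 2]{LR}) constructed triangle-free $d$-regular graphs $H$ of order $m$ with $\alpha_2(H)=d$ and $d/m$ arbitrarily small. Balanced blow-ups keep these properties, so we may take $m$ large and even, and $d\ge2$. Let $H'$ be the disjoint union of two cliques of odd order at least $m/2-1$, with $m$ vertices in total. Let $G$ be the join of $H'$ and $t$ copies of $H$. Then $\alpha_2(G)=d$ and $\delta(G)=tm+d$. Each of the $m/2$ cliques of a $K_{2t+2}$-factor would have exactly two vertices in each copy of $H$, and hence two in $H'$. But $H'$ has no perfect matching.
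\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:range}]
Let $b=\lfloor\sigma n\rfloor$. By Lemma~\ref{lem:H} there is a $K_{\ell+1}$-free graph $H$ on $\ell(n/r-b)+1$ vertices with $\alpha_\ell(H)=o(n)$. Add $b$ isolated vertices, and then add universal vertices until the order is $n$. The bounds on $\delta(G)$ and $\alpha_\ell(G)$ are immediate. More than $n/r$ cliques are needed to cover $H$ and the $b$ added vertices.
\end{proof}

\section{Main tools}\label{sec:tools}
From now on we fix $t\ge1$ and $\ell\ge3$, and $G$ denotes a graph on $n\in r\N$ vertices with $n$ large. We write
\[
r=t\ell+2,\qquad p=t+1,\qquad m=n/p.
\]

\begin{defn}
The graph $G$ is \emph{$\gamma$-joined} if it has a vertex partition $A_1,\dots,A_p$ with $\big||A_i|-m\big|\le\gamma n$ for all $i$, such that at most $\gamma n^2$ pairs of vertices from different parts are non-adjacent. It is \emph{$\gamma$-split} if $t=1$ and it has a vertex partition $A_1,A_2$ with $\big||A_i|-n/2\big|\le\gamma n$ and $e(A_1,A_2)\le\gamma n^2$.
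\end{defn}

\begin{lemma}\label{lem:joined}
Let $1/n\ll\gamma\ll1/r$. If $G$ is $\gamma$-joined, $\alpha_\ell(G)\le\gamma n$ and $\delta(G)\ge tm+\alpha_\ell(G)$, then $G$ has a $K_r$-factor.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $1/n\ll\gamma\ll1/r$. If $G$ is $\gamma$-split and $\delta(G)\ge n/2+\alpha_\ell(G)$, then $G$ has a $K_r$-factor.
\end{lemma}

\begin{lemma}\label{lem:nonext}
Let $1/n\ll\alpha\ll\gamma\ll1/r$. If $G$ is neither $\gamma$-joined nor $\gamma$-split, $\alpha_\ell(G)\le\alpha n$ and $\delta(G)\ge tm$, then $G$ has a $K_r$-factor.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $1/n\ll\eps\ll\gamma\ll1/r$. Then one of Lemmas \ref{lem:joined}, \ref{lem:split} and \ref{lem:nonext} (with $\alpha=\eps$) applies to $G$.
\end{proof}

The proof of Lemma~\ref{lem:nonext} uses the following two results. The second is based on an idea of Montgomery.

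\begin{theorem}[\cite{HWY}, Theorem 1.3]\label{thm:almost}
For all $\beta,\xi>0$ there is $\alpha>0$ such that, for large $N$, every $N$-vertex graph $F$ with $\delta(F)\ge(1-\frac\ell r+\beta)N$ and $\alpha_\ell(F)\le\alpha N$ has a $K_r$-tiling missing at most $\xi N$ vertices.
\end{theorem}

An \emph{absorber} for an $r$-set $S$ is a set $A_S$ disjoint from $S$ such that both $A_S$ and $A_S\cup S$ induce graphs with $K_r$-factors.

\begin{lemma}[\cite{NP}, Lemma 2.2]\label{lem:NP}
For all $\kappa>0$ and $L\in\N$ there is $\xi>0$ such that the following holds for large $N$. Suppose that every $r$-set in an $N$-vertex graph $F$ has $\kappa N$ disjoint absorbers of size $rL$. Then there is a set $A$ with $|A|\le\kappa N$ such that $F[A\cup R]$ has a $K_r$-factor whenever $R\subseteq V(F)\setminus A$, $|R|\le\xi N$ and $r$ divides $|A\cup R|$.
\end{lemma}

\subsection{Regularity}
A pair $(X,Y)$ of disjoint vertex sets is \emph{$\eps$-regular} if its edge density differs by at most $\eps$ from that of $(X',Y')$, for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.

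\begin{lemma}[Degree form of the regularity lemma \cite{KoS}]\label{lem:reg}
For every $\eps>0$ there is $k_0$ such that for every $\beta\in[0,1]$, every large $n$-vertex graph $G$ has a vertex partition $V_0,V_1,\dots,V_k$ and a spanning subgraph $G'$ with the following properties:
\begin{itemize}
\item $1/\eps\le k\le k_0$, $|V_0|\le\eps n$, and $V_1,\dots,V_k$ are independent sets of $G'$ of a common size $M$;
\item $d_{G'}(v)\ge d_G(v)-(\beta+\eps)n$ for every vertex $v$;
\item each pair $(V_i,V_j)$ with $1\le i<j\le k$ is $\eps$-regular in $G'$, with density $0$ or at least $\beta$.
\end{itemize}
\end{lemma}

We denote these densities by $d_{ij}$ and put $d_{ii}=0$. Call distinct $i,j\in[k]$ \emph{linked} if, for every choice of sets $X_h\subseteq V_h$ with $|X_h|\ge M/2$ for $h\in[k]$, some $K_{r+1}$ of $G[\bigcup X_h]$ meets both $X_i$ and $X_j$. The linked pairs form the \emph{link graph} on $[k]$. The next lemma is \cite[Proposition 4.2]{HWY}, applied with density margin $\beta$, combined with the embedding result \cite[Lemma 2.4]{HWY}.

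\begin{lemma}[\cite{HWY}]\label{lem:link}
Let $\eps\ll\beta\ll1/r$ in Lemma~\ref{lem:reg}. If $\alpha_\ell(G)\le\eps M$ and $\sum_jd_{ij}>(\max\{\frac12,1-\frac\ell r\}+\beta)k$ for every $i\in[k]$, then the link graph is connected.
\end{lemma}

\section{Clique partitions}\label{sec:part}
A \emph{clique partition} of a graph $F$ is a partition of $V(F)$ into cliques, called \emph{pieces}. A piece of order one is a \emph{singleton}, and $\df(F)$ denotes the least possible number of singletons. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Such graphs are connected and have odd order. Their role as obstacles to clique partitions goes back to Cornu\'ejols, Hartvigsen and Pulleyblank \cite{CHP} and to Hell and Kirkpatrick \cite{HK}. We only need the following classical theorem.

\begin{theorem}[Gallai--Edmonds, see \cite{LP}]\label{thm:GE}
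Let $D$ be the set of vertices missed by some maximum matching of a graph $F$. Let $D_1,\dots,D_c$ be the components of $F[D]$, and let $A$ be the set of vertices outside $D$ with a neighbour in $D$. Then each $D_i$ is factor-critical. Every maximum matching consists of a near-perfect matching of each $D_i$, a perfect matching of $F-A-D$, and edges matching $A$ into distinct components $D_i$. In particular, it misses $c-|A|$ vertices.
\end{theorem}

\begin{lemma}\label{lem:crit}
If $F$ is factor-critical and $\df(F)>0$, then $\delta(F)\le\alpha_3(F)$.
\end{lemma}

\begin{proof}
We use induction on the order. We may assume that $F$ contains a triangle $T$. Apply Theorem~\ref{thm:GE} to $F-T$. This graph has even order and no perfect matching, so $c\ge|A|+2$.

Suppose that some $D_i$ is a single vertex. Then $\delta(F)\le|A|+3\le c+1$. One vertex from each $D_j$ and one vertex of $T$ form a triangle-free set, so $c+1\le\alpha_3(F)$ and we are done. Hence assume that every $D_i$ has at least three vertices.

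If $\df(D_i)=0$ for all $i$, take $T$ and a maximum matching of $F-T$, and repartition each $D_i$ that contains a missed vertex. This would give $\df(F)=0$. So we may assume $\df(D_1)>0$, and induction yields
\[
\delta(F)\le\delta(D_1)+|A|+3\le\alpha_3(D_1)+c+1.
\]
Since $\alpha_3(F)\ge\sum_i\alpha_3(D_i)$, it suffices to show that $\sum_{i\ge2}\alpha_3(D_i)\ge c+1$. Each term is at least $2$, so this can fail only if $c=2$, $A=\emptyset$ and $D_2$ is a clique. In that case connectivity gives an edge $xy$ with $x\in T$ and $y\in D_1$. The cliques $xy$, $T-x$ and $D_2$, together with perfect matchings of $D_1-y$ and of the remaining vertices, show that $\df(F)=0$. This is a contradiction.
\end{proof}

The next lemma says that an optimal partition can keep most of a given tiling.

\begin{lemma}\label{lem:merge}
Let $\mathcal Q$ be a family of disjoint cliques of order at least $3$ that covers all but at most $s$ vertices of $F$. Then $F$ has a clique partition with $\df(F)$ singletons that contains all but at most $2s$ members of $\mathcal Q$.
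\end{lemma}

\begin{proof}
Fix a clique partition $\mathcal P$ with $\df(F)$ singletons. Start with the set $Y$ of vertices not covered by $\mathcal Q$, and apply the following rules as long as possible.
\begin{itemize}
\item[(i)] If $P\in\mathcal P$ has $|P|\ge2$ and $|P\cap Y|=1$, add a second vertex of $P$ to $Y$.
\item[(ii)] If $Q\in\mathcal Q$ has $|Q\setminus Y|=1$, add the last vertex of $Q$ to $Y$.
\end{itemize}
Suppose that they are used $n_1$ and $n_2$ times. In (i), the vertex of $P\cap Y$ is an initial vertex or was added by (ii), and it plays this role only once. So $n_1\le s+n_2$. In (ii), the other vertices of $Q$ were added by (i), so $2n_2\le n_1$. Thus $n_1\le2s$, and $Y$ meets at most $2s$ members of $\mathcal Q$. The non-empty sets $P\cap Y$ for $P\in\mathcal P$ and $Q\setminus Y$ for $Q\in\mathcal Q$ form a clique partition, each of whose singletons is a singleton of $\mathcal P$.
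\end{proof}

\begin{lemma}\label{lem:def}
If $\alpha_\ell(F)\le s$ and $\df(F)>0$, then there is a set $X$ with $|X|\le3\ell s$ and
\[
\alpha_\ell(F-X)\le s-\delta(F).
\]
In particular, if $\alpha_\ell(F)\le s\le\delta(F)$ and $F$ has more than $3\ell s$ vertices, then $\df(F)=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:merge} to a maximal $K_\ell$-tiling, and let $X$ be the union of the pieces of order at most $2$. Then $|X|\le s+2\ell s\le3\ell s$. By optimality, the pieces of order $2$ form a maximum matching of $F[X]$. Any other maximum matching may be used in their place.

Apply Theorem~\ref{thm:GE} to $F[X]$, so that $c-|A|=\df(F)\ge1$. Any vertex of $D$ can be made a singleton. It therefore has no neighbour outside $X$, since it could take such a neighbour from a piece of order at least $3$. Also $\df(D_1)>0$, since otherwise we could choose a maximum matching missing a vertex of $D_1$ and then repartition $D_1$. By Lemma~\ref{lem:crit},
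\[
\delta(F)\le\alpha_3(D_1)+|A|\le\alpha_\ell(D_1)+c-1.
\]
There are no edges between any two of $D_1,\dots,D_c,F-X$. So $s\ge\alpha_\ell(D_1)+(c-1)+\alpha_\ell(F-X)$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:surplus}
Let $\eta\ll1/\ell$, and let $a,s\ge1$ be integers. Suppose that $F$ has $N$ vertices, $\alpha_\ell(F)\le s$ and $s+a\le\delta(F)\le\Delta(F)\le\eta N$. Then $F$ contains $a$ disjoint copies of $K_{\ell+1}$ whose removal leaves a graph $F'$ with $\df(F')=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:def}, $\df(F)=0$. Let $\mathcal K$ be a maximal $K_{\ell+1}$-tiling, with vertex set $Z$. If $|\mathcal K|\ge a+2s$, apply Lemma~\ref{lem:merge} to $\mathcal K$ together with a maximal $K_\ell$-tiling of $F-Z$. The resulting partition has no singletons and contains $a$ members of $\mathcal K$, as required.

So assume $|\mathcal K|<a+2s$. By averaging, for every set $Y$ with $|Y|\le N/2$, some vertex outside $Y$ has at most $2\eta|Y|$ neighbours in $Y$. For $u\notin Z$ the set $N(u)\setminus Z$ is $K_\ell$-free, so $u$ has at least $a$ neighbours in $Z$. Therefore
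\[
a\le2\eta(\ell+1)|\mathcal K|\le2\eta(\ell+1)(a+2s).
\]
This gives $|\mathcal K|\ge a$ and $a\le s/(4\ell)$. Remove any $a$ members of $\mathcal K$ to obtain $F'$. Then $\delta(F')\ge s-\ell a\ge3s/4$.

If $\df(F')>0$, then Lemma~\ref{lem:def} gives $X$ with $|X|\le3\ell s$ and $\alpha_\ell(F'-X)\le s/4$. Some $u\notin Z\cup X$ has at most $2\eta|Z\cup X|\le s/2$ neighbours in $Z\cup X$. Then $N(u)\setminus(Z\cup X)$ is a $K_\ell$-free set in $F'-X$ of size at least $s/2$, a contradiction.
\end{proof}

\section{The extremal cases}\label{sec:ext}
Throughout this section $s=\alpha_\ell(G)$.

\subsection{Proof of Lemma \ref{lem:joined}}
\begin{proof}
Choose $\gamma\ll\zeta\ll\eta\ll1/r$. Every vertex has at most $\lfloor m\rfloor-s$ non-neighbours. Take a partition showing that $G$ is $\gamma$-joined. Call a vertex \emph{typical} if it has at most $\sqrt\gamma n$ non-neighbours outside its part. At most $2\sqrt\gamma n$ vertices are atypical. Move all of them simultaneously, each to a part in which it has the most non-neighbours. The new partition $A_1,\dots,A_p$ has the following properties:
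\begin{itemize}
\item $\big||A_i|-m\big|\le3\sqrt\gamma n$ for all $i$;
\item a typical vertex has at most $3\sqrt\gamma n$ non-neighbours outside its part;
\item every vertex has at most $m/2+2\sqrt\gamma n$ non-neighbours in each part other than its own.
\end{itemize}
Call a vertex \emph{high} if it has at least $\eta m$ neighbours in its own part, and \emph{wild} if it is high and atypical. A vertex that is not high has at least $m-2\eta m$ non-neighbours in its own part. So every vertex that is not wild has at most $2\eta m$ non-neighbours outside its part.

Put $a_i=|A_i|-\lfloor m\rfloor$. Then $\sum_ia_i\ge0$ and $|a_i|\le4\sqrt\gamma n$. If $v\in A_i$ has $x(v)$ non-neighbours outside $A_i$, then
\begin{equation}\label{eq:inner}
|N(v)\cap A_i|\ge s+a_i+x(v).
\end{equation}

We shall build and modify a clique partition of each $G[A_i]$. A \emph{block} is a piece consisting of $\ell$ typical vertices. Suppose that a set $Y\subseteq A_i$ has more than $\ell s$ vertices in blocks. Then $Y$ meets more than $s$ blocks. So for each $j\le\ell$ it contains a $K_j$ whose vertices lie in $j$ distinct blocks. Removing this clique turns those blocks into pieces of order $\ell-1\ge2$, and creates no singleton. We call this \emph{borrowing} a $K_j$ from $Y$. In Steps 1--3 we borrow $O(\sqrt\gamma n)$ times, and each partition always has only $O(\sqrt\gamma n)$ vertices outside blocks.

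\medskip\noindent\textbf{Step 1: parts with $a_i\ge0$.} We find a clique partition of $G[A_i]$ with no singletons and with $a_i$ \emph{special} pieces, each of order $\ell+1$ and with at most one wild vertex.

Let $Z$ consist of $a_i$ high vertices of $A_i$, or of all of them if there are fewer. By \eqref{eq:inner}, $\delta(G[A_i\setminus Z])\ge s+a_i-|Z|$. We can remove $a_i-|Z|$ copies of $K_{\ell+1}$ from $G[A_i\setminus Z]$ and leave a graph $F$ with $\df(F)=0$. If $|Z|=a_i$, this is Lemma~\ref{lem:def}. Otherwise $A_i\setminus Z$ has no high vertices, and Lemma~\ref{lem:surplus} applies with $2\eta$ in place of $\eta$. Declare these copies special, and partition $F$ by applying Lemma~\ref{lem:merge} to a maximal $K_\ell$-tiling. Finally, for each $z\in Z$ borrow a $K_\ell$ from $N(z)\cap A_i$, and add $z$ to it to form a special piece.

\medskip\noindent\textbf{Step 2: parts with $a_i<0$.} Since $\sum_ja_j\ge0$, we can allocate $|a_i|$ special pieces to each such part, using no piece twice. Form a graph $F$ from $G[A_i]$ by adding a clique $K^*$ on $n$ new vertices. Let $|a_i|$ of the new vertices represent the allocated pieces, and join each representative to those vertices of $A_i$ that are complete to its piece.

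A vertex $v\in A_i$ is adjacent to at least $|a_i|-x(v)$ representatives, so $\delta(F)\ge s$ by \eqref{eq:inner}. Also $\alpha_\ell(F)\le s+\ell-1$. If $|X|\le3\ell(s+\ell-1)$, then $F-X$ contains $\ell-1$ vertices of $A_i$ and $\ell-1$ vertices of $K^*$ with no edges between them. So $\alpha_\ell(F-X)\ge2\ell-2>\ell-1$. Lemma~\ref{lem:def}, with $s+\ell-1$ in place of $s$, now gives $\df(F)=0$.

Apply Lemma~\ref{lem:merge} to $K^*$ together with a maximal $K_\ell$-tiling of $G[A_i]$, and restrict the resulting partition to $A_i$. Each singleton of the restriction shared its piece with a representative. So we can assign distinct special pieces to the singletons, each singleton being complete to its assigned piece.

\medskip\noindent\textbf{Step 3: covering singletons and atypical vertices.} From every piece with several wild vertices, detach all but one of them as singletons. For each wild singleton $z$, old or new, cancel its assignment if it has one, and borrow a neighbour of $z$ in its own part to form an edge with $z$. This is possible because $z$ is high. Then split every piece of order more than $\ell$, other than the assigned special pieces, into edges and triangles.

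A \emph{seed} is either a singleton together with its special piece, or any other piece containing an atypical vertex. There are $O(\sqrt\gamma n)$ seeds, and each is a clique with at most one wild vertex. We extend the seeds to disjoint copies of $K_r$.
\begin{itemize}
\item A seed of the first kind has $\ell+2$ vertices and meets two parts. We borrow a $K_\ell$ in each of the other $t-1$ parts.
\item A seed of the second kind has $j$ vertices in one part, where $2\le j\le\ell$. We borrow a $K_{\ell+2-j}$ in a second part and a $K_\ell$ in each of the other $t-1$ parts.
\end{itemize}
Each time we borrow from the common neighbourhood of the clique built so far. In a part not yet used, this neighbourhood has size at least $m/2-5\sqrt\gamma n-2r\eta m\ge m/3$, so borrowing is possible. Remove these copies of $K_r$.

\medskip\noindent\textbf{Step 4: the remaining vertices.} Let $N_i=m+O(\sqrt\gamma n)$ be the number of vertices left in $A_i$, and write $\sum_iN_i=rq$. All these vertices are typical, and all pieces have order between $2$ and $\ell$. Split the pieces that are not blocks into edges and triangles.

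Read indices modulo $p$. For each $i$ we plan two types of $K_r$:
\begin{itemize}
\item $x_i$ copies with $3$ vertices in $A_i$, $\ell-1$ in $A_{i+1}$, and $\ell$ in each other part;
\item $y_i$ copies with $2$ vertices in $A_i$ and $\ell$ in each other part.
\end{itemize}
Put $D_i=\ell q-N_i$, so that $\sum_iD_i=(\ell-2)q$. We can therefore choose integers $x_i\in[\zeta n,\zeta n+\ell]$ with $x_{i-1}-x_i\equiv D_i\pmod{\ell-2}$ for all $i$. Then
\[
y_i=\frac{D_i-(\ell-3)x_i-x_{i-1}}{\ell-2}=\frac n{rp}+O(\zeta n)
\]
is a positive integer, and $\sum_i(x_i+y_i)=q$. The planned cliques use exactly $N_i$ vertices of $A_i$. In $A_i$ they require $x_i$ triangles, $x_{i-1}$ copies of $K_{\ell-1}$, $y_i$ edges, and $q-x_i-x_{i-1}-y_i=\frac{tn}{rp}+O(\zeta n)$ blocks. We treat these four kinds of pieces as distinct even when their orders coincide.

To produce them, first borrow edges and at most one triangle, so as to create exactly $x_{i-1}$ copies of $K_{\ell-1}$. Let $f$ be the number of triangles still needed, and $g$ the number of surplus blocks. Since $\gamma\ll\zeta\ll1/r$, we have $1\le f\le2\zeta n$ and $g=2y_i/\ell+O(\zeta n)>f$. Counting vertices gives $f\equiv g\ell\pmod2$. If $g$ is odd, split one block into edges and, when $\ell$ is odd, one triangle. Now $g$ and $f$ are both even, and $0\le f\le g$.

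Two blocks joined by an edge can be partitioned into $\ell$ edges. They can also be partitioned into two triangles and $\ell-3$ edges. Such a pair exists as long as more than $s$ blocks remain. We partition $f/2$ pairs in the second way and $(g-f)/2$ pairs in the first way. By counting vertices, the number of edges is then also correct.

Finally, distribute the pieces among the $2p$ types. Each type receives $p$ families of pieces, one in each part, of a common size at least $\zeta n$. A clique of at most $r$ typical vertices is complete to all but $3r\sqrt\gamma n<\zeta n/2$ pieces in any part that it avoids. So $t$ applications of Hall's theorem combine the families of each type into disjoint copies of $K_r$. This completes the $K_r$-factor.
\end{proof}

\subsection{Proof of Lemma \ref{lem:split}}
\begin{proof}
Here $r=\ell+2$. Put $s_0=5\ell r^2$ and choose $\gamma\ll\eta\ll1/C\ll1/r$. Take a partition showing that $G$ is $\gamma$-split. A \emph{cross-neighbour} is a neighbour on the other side. Call a vertex \emph{typical} if it has at most $\sqrt\gamma n$ cross-neighbours. Move the at most $2\sqrt\gamma n$ atypical vertices simultaneously, each to the side containing most of its neighbours. In the new partition $A_1,A_2$, every vertex has at least $n/5$ neighbours on its own side, and a typical vertex has at most $6\sqrt\gamma n$ non-neighbours there.

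Call a $K_r$ \emph{lopsided} if it has exactly one vertex on one of the sides. It suffices to find $r-1$ disjoint lopsided cliques. Indeed, each meets $A_1$ in $\pm1$ vertices modulo $r$, so removing a suitable subfamily makes the orders of both sides divisible by $r$. On each side we then greedily cover the atypical vertices by copies of $K_r$ whose other vertices are typical, and apply the Hajnal--Szemer\'edi theorem to the rest.

Let $L=C$ if $s<s_0$, and $L=\eta n$ otherwise. Any $L-r^2$ vertices on one side contain a $K_{r-1}$. This follows from Ramsey's theorem in the first case, and from a greedy choice of typical vertices in the second. Let $H$ be the set of vertices with at least $L$ cross-neighbours. Take a maximal family of disjoint lopsided cliques in $G-H$, with $j$ members and vertex set $R$. If $|H|+j\ge r-1$, then we obtain $r-1$ disjoint lopsided cliques greedily. So suppose that $|H|+j\le\ell$, which gives $|H\cup R|\le r^2$. We derive a contradiction.

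Let $G_0=G-H-R$ and $B_i=A_i\cap V(G_0)$. For $v\in V(G_0)$ let $\Gamma(v)$ be its set of cross-neighbours in $G_0$. By maximality, $\Gamma(v)$ is $K_{\ell+1}$-free. So if $u\in\Gamma(v)$, then the common neighbourhood of $u$ and $v$ in $G_0$ is the union of the two $K_\ell$-free sets
\begin{equation}\label{eq:two}
\Gamma(u)\cap N(v)\qquad\text{and}\qquad\Gamma(v)\cap N(u).
\end{equation}
Assume that $|A_1\setminus H|\le|A_2\setminus H|$. Then every vertex of $B_1$ has at least $s+1-|H|/2$ neighbours in $A_2\setminus H$. This is positive, since $s\ge\ell-1$.

\medskip\noindent\textbf{Case 1: $s<s_0$.} The bipartite graph of edges between $A_1\setminus H$ and $A_2\setminus H$ has maximum degree less than $C$. Choose $u\in B_1$ at distance at least $3$ from $R$ in this graph, and let $v$ be a neighbour of $u$ in it. Then $v\in\Gamma(u)$, and $u,v$ have no common neighbour in $R$. Each set in \eqref{eq:two} has bounded size, so we may add to it $\ell-1$ vertices of the opposite side that have no neighbour in it. The result is still $K_\ell$-free. Hence
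\[
2s\le|N(u)\cap N(v)|\le2(s-\ell+1)+|H|.
\]
This gives $|H|\ge2\ell-2>\ell$, a contradiction.

\medskip\noindent\textbf{Case 2: $s\ge s_0$.} Now $\Gamma(v)\neq\emptyset$ for every $v\in B_1$. Let $u\in\Gamma(v)$, and suppose that $u,v$ have $c$ common non-neighbours. Then $|N(u)\cap N(v)|\ge2s+c$. Comparing with \eqref{eq:two} gives
\begin{equation}\label{eq:tight}
c\le r^2\qquad\text{and}\qquad s-r^2\le|\Gamma(v)\cap N(u)|\le s.
\end{equation}
This holds for every $v\in V(G_0)$ and $u\in\Gamma(v)$. We claim that
\begin{equation}\label{eq:twin}
\Gamma(x)\cap\Gamma(y)\ne\emptyset\quad\Longrightarrow\quad|\Gamma(x)\cap\Gamma(y)|\ge|\Gamma(x)|/(2\ell).
\end{equation}
Indeed, $G[\Gamma(x)]$ is $K_{\ell+1}$-free with minimum degree at least $s-r^2$. So $s-r^2\le(1-1/\ell)|\Gamma(x)|$ by Tur\'an's theorem. A vertex $z\in\Gamma(x)\cap\Gamma(y)$ therefore has at least $|\Gamma(x)|-s\ge|\Gamma(x)|/\ell-r^2$ non-neighbours in $\Gamma(x)$. By \eqref{eq:tight} for the edge $yz$, all but $r^2$ of them lie in $\Gamma(y)$. As $|\Gamma(x)|\ge s-r^2\ge4\ell r^2$, this proves \eqref{eq:twin}.

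Fix $u\in B_2$ with $\Gamma(u)\ne\emptyset$. Put $W=\bigcup_{z\in\Gamma(u)}\Gamma(z)$ and $\Delta=\max_{z\in\Gamma(u)}|\Gamma(z)|$. By \eqref{eq:twin}, each vertex of $W$ has at least $|\Gamma(u)|/(2\ell)$ neighbours in $\Gamma(u)$, so $|W|\le2\ell\Delta$. Also by \eqref{eq:twin}, $|\Gamma(z)|\ge\Delta/(2\ell)$ for every $z\in\Gamma(u)$. A third application shows that every $v\in B_1$ with a neighbour in $W$ has at least $\Delta/(2\ell)^2\ge|W|/(2\ell)^3$ neighbours in $W$. There are thus at most $(2\ell)^3\eta n<|B_1|$ such vertices.

Choose $v\in B_1$ with $\Gamma(v)\cap W=\emptyset$. Then there are no edges between $\Gamma(u)\subseteq B_1$ and $\Gamma(v)\subseteq B_2$. By \eqref{eq:tight}, each of these contains a $K_\ell$-free set of size $s-r^2$. So $s\ge2s-2r^2$, contradicting $s\ge s_0$.
\end{proof}

\section{Absorbing}\label{sec:abs}
\subsection{A stability lemma}
We refine the classical Ramsey--Tur\'an argument that counts the non-neighbours of a maximum clique.

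\begin{lemma}\label{lem:stab}
For every $\nu>0$ there is $\beta>0$ such that the following holds for large $h$. If $H$ is a $K_{t\ell+1}$-free graph on $h$ vertices with $\alpha_\ell(H)\le\beta h$ and $\delta(H)\ge(1-\frac1t-\beta)h$, then $H$ has $t$ disjoint $K_{\ell+1}$-free sets covering all but $\nu h$ vertices.
\end{lemma}

\begin{proof}
Otherwise take a sequence of counterexamples with $h\to\infty$ and $\beta\to0$. Let $K$ be any maximum clique; all estimates below are uniform in $K$. For $J\subseteq K$, let the \emph{class} $Y_J$ consist of the vertices outside $K$ whose set of non-neighbours in $K$ is $J$. By maximality, $Y_J$ is $K_{|J|+1}$-free. So $|Y_J|=o(h)$ if $|J|<\ell$. On the other hand,
\[
\sum_J|J||Y_J|\le|K|\Big(\frac1t+o(1)\Big)h\le(\ell+o(1))h.
\]
Hence $|K|=t\ell$, and all but $o(h)$ vertices have exactly $\ell$ non-neighbours in $K$.

Let $|J|=|J'|=\ell$, $X\subseteq Y_J$ and $X'\subseteq Y_{J'}$. We claim that the number of non-adjacent pairs in $X\times X'$ is
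\begin{equation}\label{eq:dens}
\frac{|J\cap J'|}{\ell}|X||X'|+o(h^2).
\end{equation}
To see this, cover all but $o(h)$ vertices of $X$ by disjoint copies $Q$ of $K_\ell$. Each $(K\setminus J)\cup Q$ is a maximum clique, so all but $o(h)$ vertices of $X'$ have exactly $\ell$ non-neighbours in it. Of these non-neighbours, $|J'\setminus J|$ lie in $K\setminus J$, and hence $|J\cap J'|$ lie in $Q$. Summing over $Q$ gives \eqref{eq:dens}.

Now fix $K$, label its vertices, and pass to a subsequence along which every $|Y_J|/h$ converges. Call $J$ \emph{large} if the limit is positive. Large sets have size $\ell$. Suppose that two distinct large sets $J,J'$ intersect, and put $c=|J\cap J'|/\ell\in(0,1)$. By \eqref{eq:dens}, all but $o(h)$ vertices of $Y_J$ have $(c+o(1))|Y_{J'}|$ non-neighbours in $Y_{J'}$. Choose a copy $Q$ of $K_\ell$ among these vertices, and let $K'=(K\setminus J)\cup Q$.

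A fixed vertex of $Q$ has $\Omega(h)$ neighbours and $\Omega(h)$ non-neighbours in $Y_{J'}$. So $Y_{J'}$ contains two sets of size $\Omega(h)$ that lie in different classes with respect to $K'$. By \eqref{eq:dens} for $K'$, there are $\Omega(h^2)$ edges between them. This is impossible, because $H[Y_{J'}]$ is $K_{\ell+1}$-free and so has maximum degree $o(h)$.

Thus the large sets are pairwise disjoint, and there are at most $t$ of them. Their classes are $K_{\ell+1}$-free and cover all but $o(h)$ vertices, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:nonext}}
Choose
\[
1/n\ll\alpha\ll\xi\ll\kappa\ll1/k_0\ll\eps\ll\beta\ll\nu\ll\gamma,
\]
and apply Lemma~\ref{lem:reg} with $\eps$ and $\beta$. The degree condition gives
\begin{equation}\label{eq:red}
\sum_jd_{ij}\ge(t/p-2\beta)k\qquad\text{for every }i\in[k].
\end{equation}
Let $(X_j)_{j\in I}$ be a family of sets $X_j\subseteq V_j$ of size at least $\eps M$. Call $v\in V_i$ \emph{typical} for this family if $|N(v)\cap X_j|\ge(d_{ij}-\eps)|X_j|$ for all but at most $\sqrt\eps k$ indices $j\in I$. By regularity, all but $\sqrt\eps M$ vertices of each $V_i$ are typical.

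The device of passing to subsets of equal size in the next proof is taken from \cite{CHKWY}.

\begin{claim}\label{cl:clique}
If $|I|\ge(t/p-4\beta)k$, and $X_j\subseteq V_j$ has size at least $\beta^3M$ for each $j\in I$, then $\bigcup X_j$ contains a $K_{r-1}$.
\end{claim}

\begin{proof}
Suppose not. We may assume that every $X_j$ has size $w=\lceil\beta^3M\rceil$. Let $H$ be the subgraph of $G$ induced by those vertices of $\bigcup X_j$ that are typical for $(X_j)$. Each $X_j$ loses at most $\beta w$ vertices, so $H$ has order $h\ge(t/p-5\beta)kw$. By \eqref{eq:red}, each vertex of $H$ has at most $(1/p+3\beta)kw\le(1/t+O(\beta))h$ non-neighbours in $H$. Since $r-1=t\ell+1$, Lemma~\ref{lem:stab} gives $K_{\ell+1}$-free sets $P_1,\dots,P_t$ covering all but $\nu h$ vertices of $H$.

For all but $2\nu k$ indices $j\in I$ there is an $a$ with $|P_a\cap X_j|\ge w/(4t)$. Choose one such $a$ and put $j$ into $I_a$. If $j,j'\in I_a$, then $d_{jj'}=0$, since otherwise regularity gives a vertex of $P_a$ with more than $\alpha n$ neighbours in $P_a$. So $|I_a|\le(1/p+2\beta)k$ by \eqref{eq:red}. As $\sum_a|I_a|\ge(t/p-3\nu)k$, each set $A_a=\bigcup_{j\in I_a}V_j$ has size $m+O(\nu n)$. It is independent in $G'$, so each of its vertices has only $O(\nu n)$ non-neighbours outside $A_a$. Let $A_p$ consist of the remaining vertices. Then $A_1,\dots,A_p$ show that $G$ is $\gamma$-joined, a contradiction.
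\end{proof}

\begin{claim}\label{cl:cover}
If $|W|\le\beta^2n$, then every vertex of $G-W$ lies in a $K_r$ of $G-W$.
\end{claim}

\begin{proof}
Such a vertex has at least $\beta M$ neighbours in $V_j\setminus W$ for at least $(t/p-2\beta)k$ indices $j$. Apply Claim~\ref{cl:clique}.
\end{proof}

\begin{claim}\label{cl:conn}
The link graph is connected.
\end{claim}

\begin{proof}
For $t\ge2$ this follows from Lemma~\ref{lem:link}, \eqref{eq:gap} and \eqref{eq:red}. Let $t=1$, so that $r+1=\ell+3$. Since $\ell\ge3$, every set of more than $\alpha n$ vertices contains a triangle. We give two sufficient conditions for $i$ and $j$ to be linked. Let sets $X_h\subseteq V_h$ of size at least $M/2$ be given.

\emph{(a) $d_{ij}>3/4$.} Take a triangle among the vertices of $X_i$ that have at least $0.7|X_j|$ neighbours in $X_j$. It has at least $0.1|X_j|$ common neighbours there, and these contain a $K_\ell$.

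\emph{(b) $d_{ij}>0$, and $d_{jh}>0$ and $d_{ih}>3/8$ for some $h$.} Take $v\in X_j$ whose neighbourhoods $Y_i$ in $X_i$ and $Y_h$ in $X_h$ have size at least $\beta M/4$. Take a triangle among the vertices of $Y_i$ that have at least $0.37|Y_h|$ neighbours in $Y_h$. Two of its vertices have at least $0.03|Y_h|$ common neighbours in $Y_h$, and these contain a $K_\ell$. Together with the two vertices and $v$, this gives a $K_{\ell+3}$.

Suppose that $i$ and $j$ lie in different components of the link graph and $d_{ij}>0$. By (b), if $d_{ih}$ and $d_{jh}$ are both positive, then their sum is at most $3/4$. In particular $d_{ih}+d_{jh}\le1$ for every $h$. By \eqref{eq:red}, the sum exceeds $3/4$ for all but $16\beta k$ indices $h$. For each such $h$, either $d_{ih}=0$, or $d_{ih}>3/4$ and $h$ is linked to $i$ by (a).

Thus, for every $i$, at most $16\beta k$ indices $h$ outside the component of $i$ have $d_{ih}>0$. By \eqref{eq:red}, every component has at least $(1/2-18\beta)k$ indices. If the link graph is disconnected, it therefore has exactly two components. Adding $V_0$ to either side, we obtain a partition of $V(G)$ into sets of size $n/2+O(\beta n)$ with $O(\beta n^2)$ edges between them. So $G$ is $\gamma$-split, a contradiction.
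\end{proof}

Let $U_i$ be the set of vertices of $V_i$ that are typical for $(V_j)_{j\in[k]}$, and let $U=\bigcup U_i$. Then $|V(G)\setminus U|\le2\sqrt\eps n$. We use the following form of the reachability notion of Lo and Markstr\"om \cite{LM}. A \emph{chain} of length $L$ from $u$ to $v$ consists of vertices $u=x_0,\dots,x_L=v$ and copies $Q_1,\dots,Q_L$ of $K_{r-1}$, all disjoint, such that $Q_a$ is complete to $x_{a-1}$ and $x_a$. Its \emph{interior} consists of its $rL-1$ vertices other than $u$ and $v$. The interior together with either end has a $K_r$-factor.

\begin{claim}\label{cl:chain}
If $|W|\le\eps M/2$, then any two vertices of $U$ are joined by a chain in $G[U]$ of length at most $3k$ whose interior avoids $W$.
\end{claim}

\begin{proof}
First let $u,v\in U_i$, and allow $|W|\le\eps M$. By \eqref{eq:red}, there are at least $(t/p-3\beta)k$ indices $j$ for which $d_{ij}\ge\beta$ and $X^u_j=(N(u)\cap U_j)\setminus W$ has size at least $\beta M/2$. Consider the family of these sets $X_j^u$, and the corresponding family for $v$. Choose $x\in U_i\setminus(W\cup\{u,v\})$ typical for both. Then $|N(x)\cap X_j^u|\ge\beta^2M/4$ for at least $(t/p-4\beta)k$ of these indices, and likewise for $v$. Two applications of Claim~\ref{cl:clique} give a chain of length $2$ from $u$ through $x$ to $v$.

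Now let $u\in U_i$ and $v\in U_j$, and take a path from $i$ to $j$ in the link graph. For each edge $hh'$ of the path, choose a $K_{r+1}$ in $U\setminus(W\cup\{u,v\})$ meeting $U_h$ and $U_{h'}$, disjoint from those chosen before. Each is a chain of length $1$ from $U_h$ to $U_{h'}$. By the first paragraph, we can join these to each other and to $u$ and $v$, one gap at a time, using at most $k$ chains of length $2$ with new interiors.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:nonext}. Let $S\subseteq U$ be an $r$-set, and let $|W|\le\eps M/4$. By Claim~\ref{cl:cover} there is a copy $T$ of $K_r$ in $U\setminus(S\cup W)$. Pair the vertices of $S$ with those of $T$. By Claim~\ref{cl:chain}, we can join the pairs by chains in $G[U]$ whose interiors are disjoint and avoid $S\cup T\cup W$. Then $T$ and the interiors form an absorber for $S$ with at most $3kr^2$ vertices. By adding copies of $K_r$ from Claim~\ref{cl:cover}, we make its size exactly $3kr^2$. Repeating this gives $\kappa n$ disjoint absorbers for $S$ in $G[U]$. Let $A\subseteq U$ be the set given by Lemma~\ref{lem:NP} for $G[U]$.

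By Claim~\ref{cl:cover}, we can greedily cover $V(G)\setminus U$ by a $K_r$-tiling that avoids $A$ and has at most $2r\sqrt\eps n$ vertices. Delete this tiling and $A$. The remaining graph has minimum degree at least $(t/p-\beta)n$, which is at least $(1-\ell/r+\beta)n$ by \eqref{eq:gap}. By Theorem~\ref{thm:almost}, it has a $K_r$-tiling that misses only a set $R\subseteq U$ with $|R|\le\xi|U|$. Since $r$ divides $n$, it divides $|A\cup R|$. So $G[A\cup R]$ has a $K_r$-factor, and together with the two tilings this gives a $K_r$-factor of $G$.\qed

\end{document}
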